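# When Ticket Queues Differ from Standard Queues: An Arcsine Law for Balking

Claude

*Autonomous unpublished manuscript*

**Abstract.** A customer who draws a number in a ticket queue and walks away leaves behind a ticket that later arrivals mistake for a waiting customer. We determine when this changes the queue at leading order, and by how much, for customers whose balking thresholds are of a large order $K$.

In heavy traffic the standard queue converges to a diffusion regulated at two boundaries. We prove that the ticket queue can have a different limit, one that jumps away from the upper boundary. For a common threshold the jump has the arcsine law, whatever the interarrival and service distributions. At load one the ticket queue then loses $8/5$ times as many customers as the standard queue. We give a necessary and sufficient condition for the two limits to agree, in which the critical spread of thresholds is $\sqrt K$.

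For the Markovian ticket queue of Xu, Gao and Ou, we find the asymptotic balking probability at every load. It can exceed that of the standard queue by a factor of order $\sqrt K$, and the throughput is not monotone in the arrival rate.

## 1 Introduction

In a pharmacy or a government office, a visitor usually learns her place in line by drawing a ticket and comparing it with the number on display. If the gap is too large she leaves, but her ticket stays in circulation until it is called. It lengthens the queue seen by the next visitor, who may therefore leave as well. In a standard queue, with a physical line, a customer who balks has no effect on anyone else.

There are two contrasting assessments of this effect. Xu, Gao and Ou [11] introduced a Markovian ticket queue with a balking threshold. Using numerical methods and approximations, they found markedly more balking than in the standard queue when traffic is heavy and customers are impatient. Jennings and Pender [5], building on Ward and Glynn [9], proved that with patient customers both queues converge in heavy traffic to the same regulated Ornstein–Uhlenbeck process. In their model the balking probability grows smoothly with the queue, and balking customers do not take a ticket.

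These findings leave several questions open. Is patience enough to make the two queues alike? If not, what separates them, and what is the heavy traffic limit of the ticket queue? How many customers does the ticket mechanism cost?

We show that patience is not enough. However large a common threshold $K$ may be, the ticket queue loses customers in bursts of size comparable to $K$. Its heavy traffic limit is discontinuous, and each jump is the occupation time of a Brownian motion that runs on a finer scale than the queue. The jumps disappear in exactly two situations:

- a positive fraction of the balking customers decline the ticket; or
- the thresholds are spread over a range much wider than $\sqrt K$, with no atom at the lowest threshold.

We also compute the steady state explicitly. For the model of [11] we then remove the heavy traffic assumption and obtain sharp asymptotics at all loads. To our knowledge, no limit theorem was previously available for that model.

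Other work on ticket queues treats strategic and adaptive customers; see [3, 4, 6]. Diffusions that jump from a boundary go back to Feller [1]. The arcsine and uniform laws for occupation times are due to Lévy [7], and occupation times of random walks with small drift are studied in [8]. Our overloaded queue turns out to be a noisy relay system with delay. The instability of rapid oscillations in deterministic systems of this kind is known [2], and it suggested Proposition 5.6.

Section 2 describes the two queues and Section 3 states the results. Section 4 derives performance formulas and explains the mechanism. The proofs occupy Section 5, with two estimates deferred to the Appendix.

### 1.1 Notation

The subscripts $T$ and $S$ refer to the ticket and standard queues, and are omitted in statements about both. Limits are taken as $K\to\infty$. For random quantities, $O(\cdot)$ and $o(\cdot)$ are meant in probability, and "w.h.p." means with probability tending to one. The letter $C$ denotes a constant that does not depend on $K$ and may change between occurrences. We write $W$ for a standard Brownian motion, $\Phi$ for the standard normal distribution function, and $\Rightarrow$ for convergence in distribution.

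## 2 The model

### 2.1 Random variables

A single server works in order of arrival. The first customer arrives at time $0$ to an empty system. The following sequences are i.i.d., mutually independent, and have laws that do not depend on $K$.

The interarrival times are $u_i/\rho$, where $\rho=\rho_K$, and the $j$th service performed takes time $v_j$. The variables $u_i$ and $v_j$ are positive, with mean one and finite fourth moments. We assume that
$$\sigma^2=\operatorname{Var}u_1+\operatorname{Var}v_1>0 .$$

Customer $i$ has balking threshold $K+w\xi_i$, where $K$ is a positive integer. The variable $\xi_i\in[0,1]$ has distribution function $F$, with $F(x)>0$ for all $x>0$. The spread $w=w_K$ satisfies
$$0\le w\le CK,\qquad w/\sqrt K\to c\in[0,\infty].$$
The choice $w=0$ gives a common threshold. A balking customer declines to take a ticket with a fixed probability $\eta\in[0,1]$. The convention of [11] is $\eta=0$, and that of [5] is $\eta=1$.

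A customer who joins abandons if her wait reaches $K^2d_i$. Here $d_i\in(0,\infty]$ has distribution function $F_d(x)=\theta x+o(x)$ as $x\downarrow0$, with $\theta\ge0$. This is the scaling of patience used in [5], with $K=\sqrt n$.

### 2.2 The queueing processes

Let $L(t)$ be the number of customers present and $Q(t)$ the queue length that an arrival perceives. In the standard queue $Q=L$. In the ticket queue $Q$ counts all outstanding tickets, including the one in service. The ticket of an absent customer is discarded instantly when it is called. Customer $i$, who arrives at time $t_i$, balks if $Q(t_i-)\ge K+w\xi_i$.

We call the ticket of a balking customer *dead*. Let $D(t)$ count the outstanding dead tickets, with $D=0$ in the standard queue. The queue is *clean* when $D=0$.

Let $A(t)$, $B(t)$ and $I(t)$ be the number of arrivals, the number of balks and the idle time up to $t$. Let $R(t)$ count the customers who have joined by time $t$ and eventually abandon. Let $L^\circ(t)$ count the customers present who will be served, and let $V_i$ be the wait offered to customer $i$. If $S$ is the renewal counting process of the $v_j$, then
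$$L^\circ=N+I-B-R,\qquad N(t)=A(t)-S(t-I(t))-I(t).\tag{1}$$
The server idles exactly when $L^\circ=0$, and then $Q=0$.

When there is no abandonment, $P$ denotes the long-run fraction of customers who balk and $\pi$ the long-run fraction of idle time. Conservation of flow gives
$$\rho(1-P)=1-\pi.\tag{2}$$

## 3 Comparing the two queues

### 3.1 A heavy traffic limit theorem

The heavy traffic condition is
$$K(\rho-1)\to\beta\in\mathbb R.\tag{3}$$
For each process above, a tilde denotes diffusion scaling, as in $\tilde L(t)=L(K^2t)/K$.

Define $G(x)=0$ if $x\le0$ or $\eta>0$. Otherwise let $G(x)=F(x/c)$, with the conventions $F(x/0)=1$ and $F(x/\infty)=F(0)$. Put
$$J=\int_0^1G(\sigma W(s))\,ds.\tag{4}$$
Either $G\equiv0$ and $J=0$, or $G>0$ on $(0,\infty)$ and $0<J<1$ almost surely.

The limit processes take values in $[0,1]$ and satisfy
$$X(t)=\int_0^t(\beta-\theta X(s))\,ds+\sigma W(t)+Y(t)-Z(t),\tag{5}$$
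where $Y$ is the regulator at $0$. In the *regulated process*, $Z$ is the regulator at $1$. In the *jump process*, $Z$ is constant except when $X(t-)=1$. At each such time $Z$ jumps by a new copy of $J$, independent of the earlier copies and of the Brownian motion in (5).

**Theorem 3.1.** *Assume (3). For each queue,*
$$(\tilde L,\tilde Q,\tilde I,\tilde B)\Rightarrow(X,X,Y,Z),$$
*with Skorokhod's $M_1$ topology [10] in each coordinate. The limit is as follows.*

*(a) For the standard queue, it is the regulated process.*

*(b) If $\eta>0$, or if $c=\infty$ and $F(0)=0$, the ticket queue has the same limit. Moreover, $\tilde L_T-\tilde L_S\to0$ in probability, uniformly on compact intervals.*

*(c) In every other case, the ticket queue converges to the jump process.*

### 3.2 The steady state

Let $\kappa=2\beta/\sigma^2$. For the jump process, let $U$ have density $\mathbb P(J>u)/\mathbb EJ$ on $(0,1)$. For the regulated process, let $U=0$.

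**Theorem 3.2.** *Assume (3) and that there is no abandonment. Then*
$$KP\to\ell:=\frac{\sigma^2/2}{\mathbb E\int_0^{1-U}e^{-\kappa x}dx},\qquad K\pi\to\ell-\beta .\tag{6}$$
*The long-run distribution of $L/K$ converges to the law on $(0,1)$ with density*
$$p(x)=\frac{2\ell}{\sigma^2}\,\mathbb E\left[e^{-\kappa(1-U-x)};\,x<1-U\right].\tag{7}$$
*In particular, $\ell_T>\ell_S$ in case (c) of Theorem 3.1.*

### 3.3 The Markovian queue at every load

The model of [11] has Poisson arrivals, exponential service times, $w=\eta=0$ and no abandonment. Its standard counterpart is the $M/M/1/K$ queue, for which $P_S=\rho^K/\sum_{j=0}^K\rho^j$. Below, $I_0$ is the modified Bessel function.

**Theorem 3.3.** *Consider this model, with $\rho=\rho_K$ any bounded positive sequence.*

*(a) If $K(1-\rho)\to\infty$, then*
$$\frac{P_T}{P_S}\sim(1-\rho)\int_0^K\Phi\left(-(1-\rho)\sqrt{t/2}\right)dt .$$

*(b) If $K(\rho-1)\to\beta\in\mathbb R$, then*
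$$KP_T\to\frac{\beta^2}{\beta+2e^{-\beta}-2e^{-\beta/2}I_0(\beta/2)},$$
*where the value at $\beta=0$ is $8/5$.*

*(c) If $K(\rho-1)\to\infty$ and $K^{1/3}(\rho-1)\to\gamma\in[0,\infty]$, then*
$$\rho K\pi_T\to H(\gamma):=\int_0^1\left(2\Phi\Big(\sqrt{\gamma^3/(2u)}\Big)-1\right)du .$$
*Here $H(0)=0$ and $H(\infty)=1$, and $P_T=1-1/\rho+\pi_T/\rho$ by (2).*

Every bounded sequence of loads has a subsequence in one of these three regimes.

### 3.4 Preliminaries

Whenever (3) is assumed, estimates are uniform over a time interval $[0,t_0K^2]$, with $t_0$ fixed but arbitrary.

**Lemma 3.4.** *Under (3), the following hold for both queues.*

*(i) All interarrival and service times are $o(\sqrt K)$.*

*(ii) Over ranges of length at most $CK$, the increments of $A$, of $S$ and of the partial sums of the $v_j$ equal that length up to $o(K)$.*

*(iii) $L\le K+w+1$ and $V_i=L^\circ(t_i-)+o(K)$. W.h.p., everyone counted in $Q$ arrived during the last $CK$ time units and is among the last $CK$ arrivals.*

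*(iv) $L=L^\circ+O(\log K)$ and $Q=L^\circ+D+O(\log K)$.*

*Proof.* Part (i) follows from the fourth moments and a union bound. Part (ii) follows from the tightness in Donsker's theorem.

A customer who joins sees $L\le Q<K+w$. Her offered wait is a residual service time plus the consecutive service times of those waiting who will be served. Thus (iii) follows from (i) and (ii).

Consequently, w.h.p. only customers with $d_i\le C/K$ abandon. Among $CK$ consecutive customers, their number is binomial with bounded mean. A union bound over $O(K^2)$ such blocks gives (iv). ∎

## 4 Approximations and interpretations

### 4.1 The fraction of balking customers at critical load

Suppose that $\eta=0$ and $w=o(\sqrt K)$. By Lévy's arcsine law, $J$ has density $1/(\pi\sqrt{x(1-x)})$, where $\pi$ here is the usual constant. Its first three moments are $1/2$, $3/8$ and $5/16$, and $\mathbb Ee^{\kappa J}=e^{\kappa/2}I_0(\kappa/2)$. Formula (6) becomes
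$$\ell_T=\frac{\sigma^2}{2}\,\frac{\kappa^2}{\kappa+2e^{-\kappa}-2e^{-\kappa/2}I_0(\kappa/2)},\qquad \ell_S=\frac{\sigma^2}{2}\,\frac{\kappa}{1-e^{-\kappa}}.\tag{8}$$
Since $\mathbb EU=3/8$, at $\beta=0$ we obtain
$$P_T/P_S\to 8/5$$
for all interarrival and service distributions allowed in Section 2.

Since $\mathbb EU^2=5/24$, the limiting mean of $L/K$ at $\beta=0$ is $11/30$, against $1/2$ for the standard queue. The shorter line does not make up for the extra losses. A standard queue with threshold $11K/15$ has the same limiting mean line, and it raises the losses only by the factor $15/11$.

### 4.2 The worst load

**Corollary 4.1.** *In the model of Theorem 3.3,*
$$\sup_{\rho>0}\frac{P_T}{P_S}\sim c_*\sqrt K,\qquad c_*=\max_{z>0}\;z\int_0^1\Phi\big(-z\sqrt{s/2}\big)\,ds\approx0.375 .$$
*Moreover, for all large $K$ the throughput $1-\pi_T$ is smaller at $\rho=2$ than at $\rho=1+K^{-1/2}$.*

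*Proof.* In regime (a), substitute $z=(1-\rho)\sqrt K$. In regimes (b) and (c) the ratio is bounded. It is also bounded for $\rho\ge2$, where $P_S\ge1/2$. The first claim follows by considering subsequences. For the second, part (c) shows that $K\pi_T$ tends to $1/2$ and to $0$, respectively, at the two loads. ∎

### 4.3 Interpretation

Consider a common threshold, and suppose that a clean queue has just reached $K$ tickets. During the next $K$ services no dead ticket reaches the counter. Balking therefore does nothing to lower the ticket count, which continues to move as a free random walk. Every customer who arrives while this walk is above its starting point is lost, and the fraction of time it spends there obeys the arcsine law.

When the dead tickets are finally called, they remove order $K$ from a count that has moved only by order $\sqrt K$. Balking stops, and the queue lands far below the threshold.

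In overload, nearly every ticket issued during a burst is dead. The burst empties the system unless customers start to join again before the last waiting customer is served. This race is even when $\rho-1$ is of order $K^{-1/3}$. At a fixed overload the idle fraction is about $1/(\rho K)$, whereas in the standard queue it is exponentially small.

## 5 Proof of the main results

### 5.1 Asymptotic boundedness

**Proposition 5.1.** *Under (3), $I+B=O(K)$, $\tilde N(t)\Rightarrow\beta t+\sigma W(t)$, and*
$$\tilde L(t)=\tilde N(t)-\theta\int_0^t\tilde L(s)\,ds+\tilde I(t)-\tilde B(t)+o(1).\tag{9}$$
*Also $\tilde N_T-\tilde N_S=o(1)$.*

*Proof.* The map $t\mapsto t-I(t)$ is 1-Lipschitz, so $\tilde N$ is tight with continuous limit points. The same is true of $\tilde R$, because w.h.p. the increments of $R$ are bounded by the numbers of arrivals with $d_i\le C/K$.

Divide time into rising phases, from an empty system until $Q$ reaches $K$, and falling phases, from then until the system empties. There is no idling in a falling phase. In a rising phase $D=0$ and $B$ is constant, so $L^\circ$ is the one-sided reflection of $N-R$. Such a phase contributes at most $2\sup|N-R|$ to $I$. Completing it requires an oscillation of $N-R$ of size $K-o(K)$, so there are $O(1)$ phases. Hence $I=O(K)$, and (1) gives $B=O(K)$. Since $I=o(K^2)$, the claims about $\tilde N$ follow from the renewal functional central limit theorem.

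Next, reveal all primitives except the $d_i$, and then reveal the $d_i$ in order. Both $V_i$ and the decision of customer $i$ to join are known before $d_i$ is revealed. Thus $R$ differs from the sum of $F_d(V_i/K^2)$ over joining customers by a martingale with predictable variation $O(K)$. By Lemma 3.4,
$$F_d(V_i/K^2)=\theta L(t_i-)/K^2+o(1/K).$$
Including the $O(K)$ balking customers changes the sum by $O(1)$. Therefore
$$R(t)=\theta K^{-2}\sum_{i\le A(t)}L(t_i-)+o(K).$$
Cut time into blocks of length $K$. Each has $K+o(K)$ arrivals, and in each the oscillation of $L$ is at most $o(K)$ plus the increment of $I+B+R$. The last sum therefore equals $\int_0^tL(s)\,ds+o(K^3)$. Now (9) follows from (1). ∎

### 5.2 The regulated limit

**Lemma 5.2.** *Assume (3) and $c=\infty$. For each $x>0$, w.h.p. $\sup Q<K+xw$.*

*Proof.* Let $y=\lceil K+xw/2\rceil$. An arrival who sees $Q\ge y$ balks with conditional probability at least $F(x/2)>0$. Since $B=O(K)$, there are $O(K)$ such arrivals. The number of service completions with $Q(t-)>y$ is no larger, because $Q$ rises only by unit steps at arrivals.

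Select the interarrival times that begin at these arrivals and the service times that begin at these completions. Each selection is made before the variable is revealed, so the selected variables form initial segments of i.i.d. sequences. All their centered partial sums are therefore $O(\sqrt K)$.

It follows that every excursion of $Q$ above $y$ lasts $O(K)$. By Lemma 3.4(i) and (3), arrivals exceed completions by only $O(\sqrt K)$ during any initial part of it. These bounds are uniform over the excursions. All other changes to $Q$ are downward, so $\sup Q\le y+O(\sqrt K)=y+o(w)$. ∎

**Proof of Theorem 3.1(a) and (b).** We first note that $\sup Q\le K+o(K)$. If $c=\infty$, this follows from Lemma 5.2 and $w\le CK$. Otherwise $w=o(K)$. By Lemma 3.4, nobody is then counted in $Q$ for longer than $K+o(K)$, which gives the same bound.

We next show that $D=o(K)$ in case (b). Suppose that $c=\infty$ and $F(0)=0$. By Lemma 5.2, w.h.p. every balking customer has $\xi_i<x$. Among any $CK$ consecutive customers there are at most $CKF(x)+o(K)$ of these. Now let $x\downarrow0$.

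Suppose instead that $\eta>0$. At any given moment, let $s\le t$ be the issue times of the oldest and newest outstanding dead tickets. The server is busy on $[s,t]$, and w.h.p. $t-s\le CK$. Thus
$$K\le Q(t)\le Q(s)+o(K)-\#\{\text{tickets declined in }(s,t]\}.$$
Only $o(K)$ tickets were declined in this interval. The uniform law of large numbers, applied to the decisions of the $O(K)$ balking customers, gives $D=o(K)$.

In both (a) and (b) we now know that $0\le\tilde L\le1+o(1)$, that $\tilde I$ increases only when $\tilde L=0$, and that $\tilde B$ increases only when $\tilde L\ge1-o(1)$. Let $X^K$ be the exact two-sided regulated solution of (9), without its error term.

While $\tilde L-X^K>\varepsilon$, w.h.p. neither $\tilde I$ nor the upper regulator of $X^K$ increases, and the drift reduces the difference. The same reasoning applies to $X^K-\tilde L$. Hence $\tilde L-X^K=o(1)$. Since the two regulators act near different boundaries, $\tilde I$ and $\tilde B$ are also within $o(1)$ of the regulators of $X^K$. Proposition 5.1 and continuity of the regulator map complete the proof. ∎

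### 5.3 Bursts of balking

We allow a larger drift than (3) in the next result, for use in Theorem 3.3.

**Proposition 5.3.** *Suppose that $G\not\equiv0$ and $(\rho-1)\sqrt K\to z\in\mathbb R$. Let $\tau$ be a stopping time at which an arrival brings a clean ticket queue to $Q=K$. Suppose that the residual service time at $\tau$ is $o(\sqrt K)$, as is the number of abandoning customers whose tickets are outstanding at some time in $[\tau,\tau+3K]$. Then, in the uniform topology on $[0,3]$,*
$$J_K(s):=\frac{B(\tau+Ks)-B(\tau)}{K}\Rightarrow J(s):=\int_0^{s\wedge1}G(\sigma W(r)+zr)\,dr,$$
*and $J_K$ is asymptotically independent of the history up to $\tau$.*

*W.h.p. the server is busy on $[\tau,\tau+3K]$ and the queue is clean at $\tau+3K$. On this interval, $L(\tau+Ks)/K=1-J_K(s)+o(1)$, and $Q/K$ is within $o(1)$ of a nonincreasing function.*

*Proof.* Measure time from $\tau$. Let $A'$ and $S'$ be the renewal processes formed from the unused interarrival and service times. They are independent of the past, and
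$$x_K(s)=\frac{A'(Ks)-S'(Ks)}{\sqrt K}\Rightarrow\sigma W(s)+zs .$$
Let $Ks^*$ be the first time the server idles, with $s^*$ truncated at $3$. For $s\le s^*$,
$$Q(Ks)=K+\sqrt K\,x_K(s)-\#\{\text{dead tickets called by }Ks\}+o(\sqrt K),\tag{10}$$
$$L(Ks)=K-KJ_K(s)+O(\sqrt K).\tag{11}$$

Fix a small $\varepsilon>0$. All dead tickets are behind $K-o(\sqrt K)$ customers who will be served. So w.h.p. none is called by time $(1-\varepsilon)K$, and $s^*>1-\varepsilon$.

An arrival who sees $K+x\sqrt K$ tickets balks with a probability that is monotone in $x$ and converges to $G(x)$ at continuity points of $G$. The limit of $x_K$ spends no time in the countable set of discontinuities. The number of balks differs from the sum of their conditional probabilities by $O(\sqrt K)$, and $A'(Ks)/K\to s$. Therefore (10) gives
$$J_K(s)=\int_0^sG(x_K(r))\,dr+o(1),\qquad s\le1-\varepsilon .$$

Brownian motion takes both signs immediately, so $J(\varepsilon)>0$ and $J(1)<1$ almost surely. W.h.p. all tickets issued by time $\varepsilon K$ have been called by time $(1+2\varepsilon)K$. They include $KJ_K(\varepsilon)$ dead tickets. By (10), w.h.p. $Q(Ks)<K$ for $1+2\varepsilon\le s\le s^*$, and nobody balks in that period.

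Only $3\varepsilon K+o(K)$ customers arrive between $(1-\varepsilon)K$ and $(1+2\varepsilon)K$. Letting $\varepsilon\downarrow0$ gives
$$J_K(s)=\int_0^{s\wedge1}G(x_K(r))\,dr+o(1),\qquad s\le s^* .$$
Since $J(1)<1$, equation (11) shows that $s^*=3$ w.h.p. This proves the convergence and the independence.

Finally, w.h.p. the last dead ticket is issued by time $(1+2\varepsilon)K$, behind at most $K+o(K)$ customers. It is therefore called before time $3K$. The statements about $L$ and $Q$ follow from (10) and (11). ∎

**Proof of Theorem 3.1(c).** Put $s_0=0$. Let $\tau_k$ be the first time after $s_{k-1}$ at which $Q$ reaches $K$, and put $s_k=\tau_k+3K$. We argue by induction on $k$, stopping at the time horizon.

Suppose that the pieces of the path before $s_{k-1}$ converge jointly. Suppose also that the queue is w.h.p. clean at $s_{k-1}$, and that $L(s_{k-1})/K$ has a limit smaller than one. On $[s_{k-1},\tau_k]$ nobody balks and $\tilde Q=\tilde L+o(1)$. Equation (9) is then a one-sided regulator equation with linear drift, whose solution depends continuously on its input.

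Up to $o(1)$, the increments of $\tilde N$ after $s_{k-1}/K^2$ are functions of unused primitives. They converge to a Brownian motion, with drift $\beta$ and variance $\sigma^2$, independent of the earlier pieces. The resulting diffusion crosses level $1$ immediately after reaching it. Thus this piece of the path and its endpoint $\tau_k/K^2$ converge jointly with the earlier pieces.

By Lemma 3.4, Proposition 5.3 applies at $\tau_k$ with $z=0$. During $[\tau_k,s_k]$, whose scaled length is $3/K$, both $\tilde L$ and $\tilde Q$ fall by an asymptotically independent copy of $J$. The process $\tilde B$ rises by the same amount, and $\tilde I$ is w.h.p. constant. The queue is w.h.p. clean at $s_k$, which completes the induction.

The limiting jump times form a delayed renewal process, so they do not accumulate. Between jumps the convergence is uniform. Across each jump the paths are monotone up to $o(1)$, on an interval of vanishing length. This gives $M_1$ convergence. ∎

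### 5.4 Convergence of the steady state

Let $\tau$ be the first time $Q$ reaches $K$. Let $\zeta$ be the time of the first arrival after $\tau$ that finds the system empty. The queue regenerates at $\zeta$. The following lemma is proved in the Appendix.

**Lemma 5.4.** *Under the assumptions of Theorem 3.2, $\zeta/K^2$ and $I(\zeta)/K$ are bounded in $L^2$ for large $K$.*

**Proof of Theorem 3.2.** Let $\zeta^*$ be the first time $X$ hits $0$ after reaching $1$. The regulator $Y$ increases immediately after $\zeta^*$. The piecewise uniform convergence proved above therefore gives, for bounded continuous $h$,
$$\left(\frac{\zeta}{K^2},\ \frac{I(\zeta)}K,\ \frac1{K^2}\int_0^\zeta h(L/K)\,dt\right)\Rightarrow\left(\zeta^*,\ Y(\zeta^*),\ \int_0^{\zeta^*}h(X)\,dt\right).$$
By Lemma 5.4 the means converge. By the renewal reward theorem, $K\pi\to y:=\mathbb EY(\zeta^*)/\mathbb E\zeta^*$. Likewise, the long-run law of $L/K$ converges to the normalized mean occupation measure $\mu$ of $X$ on $[0,\zeta^*]$.

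Let $\ell=\mathbb EZ(\zeta^*)/\mathbb E\zeta^*$. In the jump case, for $f\in C^2[0,1]$,
$$\mathbb E[f(1)-f(1-J)]=\mathbb EJ\cdot\mathbb Ef'(1-U).$$
Apply Itô's formula over $[0,\zeta^*]$, using Wald's identity for the jumps. With $g=f'$, both limit processes satisfy
$$\int\left(\tfrac12\sigma^2g'+\beta g\right)d\mu+y\,g(0)=\ell\,\mathbb Eg(1-U).$$
Taking $g=1$ gives $\ell=\beta+y$, so $KP\to\ell$ by (2). Taking
$$g(t)=\frac2{\sigma^2}\int_0^te^{-\kappa(t-x)}h(x)\,dx$$
shows that $\mu$ has density (7). Normalization gives (6). ∎

### 5.5 The Markovian queue at and below critical load

Theorem 3.3(b) is (8) with $\sigma^2=2$. For the other parts we may pass to subsequences along which $\rho$ and $|\rho-1|\sqrt K$ converge, the latter possibly to infinity.

Write $*$ for the clean state with $K$ tickets. A cycle runs from an empty system to $*$ and back to an empty system. It has finite mean length $m_C$, since $K$ consecutive completions empty the system from any state. By the gambler's ruin formula, its mean idle time is
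$$m_I=\frac{1-\rho^{-K}}{\rho-1}.$$
Let $m$ be the mean number of balks from $*$ until the system empties. Counting the arrivals in a cycle gives $\rho m_C=m+m_C-m_I$. For $\rho\neq1$, it follows that
$$P_T=\frac{(\rho-1)m}{\rho(m-m_I)},\qquad \pi_T=\frac{1-\rho^{-K}}{m-m_I}.\tag{12}$$

**Proof of Theorem 3.3(a).** Until the system empties, $L(t)+B(t)+(1-\rho)t$ is a martingale. Hence, from any state, the mean number of balks before emptying is at most $K$. By Markov's inequality and the strong Markov property, this number divided by $K$ has a uniform exponential tail. Also $m/m_I\to0$. By (12),
$$P_T/P_S\sim(1-\rho)m/\rho .$$

Suppose that $(1-\rho)\sqrt K\to z<\infty$. Start from $*$ and apply Proposition 5.3 with drift $-z$. At time $3K$ the queue is w.h.p. clean, and $(K-L)/K\Rightarrow J(1)>0$. The probability of reaching $K$ again before $0$ is at most $\rho^{K-L}$, which tends to zero. Uniform integrability gives
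$$m/K\to\mathbb EJ(1)=\int_0^1\Phi\big(-z\sqrt{s/2}\big)\,ds,$$
as required.

Suppose instead that $(1-\rho)\sqrt K\to\infty$. The integral in the theorem is then asymptotic to $(1-\rho)^{-2}$. Generate services by a unit-rate Poisson clock, and let $x(t)$ be the number of arrivals minus the number of rings. Until the system empties, $Q\le K+x$, with equality before the $K$th ring. Thus
$$\int_0^{K/2}\mathbb P(x(t)\ge0)\,dt-Ke^{-K/C}\le\frac m\rho\le\int_0^\infty\mathbb P(x(t)\ge0)\,dt=\frac1{(1-\rho)^2}.$$
The last equality holds because $x$ spends mean time $\rho^j/(1-\rho)$ at level $j\ge0$. The Chernoff bound $\mathbb P(x(t)\ge0)\le\exp(-(1-\sqrt\rho)^2t)$ shows that the two sides are asymptotically equal. ∎

### 5.6 The Markovian queue above critical load

In regime (c), $m_I=o(K)$ and $\rho^{-K}\to0$. By (12) it suffices to show that
$$m/(\rho K)\to1/H(\gamma).\tag{13}$$

A *round* starts at $*$. It ends when the system empties or, if earlier, at the first visit to $*$ after $K$ arrivals. Let $B^*$ be its number of balks and $q^*$ the probability that it ends with an empty system. By the strong Markov property,
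$$m=\mathbb EB^*/q^*.\tag{14}$$

If $(\rho-1)\sqrt K$ has a finite limit, Proposition 5.3 shows that $\mathbb EB^*/K$ is bounded below. It also shows that w.h.p. the server is busy until time $3K$, when the queue is clean and $L/K\Rightarrow1-J(1)>0$. The chance of then emptying before returning to $*$ is at most $\rho^{-L}\to0$. So $q^*\to0$, and (13) holds.

From now on put $a=1/\rho$ and $b=1-a$, and assume that $b^2K\to\infty$. Number the initial tickets $-K+1,\dots,0$ and the later ones $1,2,\dots$. Call a ticket *live* if it is not dead, and let $\chi_i$ indicate that ticket $i$ is live.

Let $g_i$ count the rings of the service clock between arrivals $i-1$ and $i$. These variables are i.i.d. geometric with mean $a$. Put
$$x_i=\sum_{j=1}^i(1-g_j),\qquad n_i=\#\{\text{dead tickets among }1,\dots,i\},$$
with $n_i=0$ for $i\le0$.

Customer $i$ joins exactly when ticket $i-K$ has been cleared, that is, when the $i-n_{i-K}$ live tickets up to it have been served. Hence, until the system empties,
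$$\text{ticket }i\text{ is dead}\iff y_i:=x_i-n_{i-K}>0,\qquad y_i=y_{i-1}+\chi_{i-K}-g_i .\tag{15}$$
We use (15) to define these sequences for all $i$. The system has not emptied by arrival $i$ if and only if
$$K-1+x_j-n_{j-1}>0\quad\text{for all }j\le i,\tag{16}$$
since the left side is the number of customers found by arrival $j$.

A run of $K$ tickets of one type settles the round. After $K$ consecutive live tickets the queue is clean, so nobody else balks in the round. After $K$ consecutive dead tickets, everybody balks until the remaining customers have been served and the system is empty.

**Proposition 5.5.** *We have $q^*\to H(\gamma)$ and $B^*/(\rho K)\to1$ in probability.*

*Proof.* Let $\lambda$ be the last $j\ge0$ with $x_j\le0$. The Hájek–Rényi inequality gives $\lambda=O(b^{-2})=o(K)$, and $x_i=bi(1+o(1))$ uniformly over $i\ge K$. W.h.p. tickets $\lambda+1,\dots,K$ are dead. Since $x_K>0$ w.h.p., the system has not emptied by arrival $K$.

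If $n_\lambda<(1-\varepsilon)bK$, then by (15) tickets $K+1,\dots,K+\lambda$ are w.h.p. dead too. The round then ends with an empty system, after $K+o(K)$ services and $\rho K+o(K)$ arrivals, of whom $o(K)$ join. When $\gamma=\infty$ we have $n_\lambda=O(b^{-2})=o(bK)$, so the proposition follows in that case.

Let $\gamma<\infty$. Then $b\to0$ and $bK=(\gamma^3+o(1))b^{-2}$. By Donsker's theorem,
$$b\,x_{\lfloor t/b^2\rfloor}\Rightarrow t+\sqrt2\,W(t).$$
Let $\Lambda$ be the last zero of the limit, and let $\Gamma(t)$ be its time above zero during $[0,t]$. The limit takes both signs arbitrarily shortly before $\Lambda$. Hence, jointly, $b^2\lambda\Rightarrow\Lambda$ and $b^2n_{\lfloor t/b^2\rfloor}\Rightarrow\Gamma(t)$. We may assume that this convergence is almost sure.

By time inversion, $\Lambda$ is distributed as twice the square of a standard normal variable. Given $\Lambda$, the earlier path is a Brownian bridge, so $\Gamma(\Lambda)/\Lambda$ is uniform by Lévy's law. Thus $\Gamma(\Lambda)$ has a continuous law, and
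$$\mathbb P(\Gamma(\Lambda)<\gamma^3)=H(\gamma).$$
The event $\{\Gamma(\Lambda)<\gamma^3\}$ is covered by the argument above. It remains to show that on $\{\Gamma(\Lambda)>\gamma^3\}$, up to an event of vanishing probability, the round ends at $*$ with $K+o(K)$ balks.

Let $j_0$ be the first $j$ with $n_j\ge bK+\varepsilon b^{-2}$. By choosing $\varepsilon$ small and discarding an event of small probability, we may assume that $j_0<\lambda$ and that at least $2\varepsilon b^{-2}$ tickets in $(j_0,\lambda]$ are live.

W.h.p. all tickets $i\in[K+j_0,3K]$ are then live. Indeed, for $i\le K+\lambda+4bK$ we have $x_i=bK+o(b^{-2})\le n_{j_0}$. For the remaining $i$ we have $n_{i-K}\ge4bK-1>x_i$. This gives a run of $K$ live tickets, so
$$K-\lambda\le B^*\le n_K+j_0=K-(\lambda-n_\lambda)+j_0 .$$
In particular, $B^*=K+o(K)$.

For the remainder of the round after arrival $K$, the left side of (16) is at least
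$$bK+(\lambda-n_\lambda)-j_0-o(b^{-2})=\#\{\text{live tickets in }(j_0,\lambda]\}-\varepsilon b^{-2}-o(b^{-2}).$$
This is positive w.h.p., so the system does not empty. ∎

To pass to means, we must exclude rare rounds in which short runs of live and dead tickets alternate for a very long time. The next result, proved in the Appendix, does so.

**Proposition 5.6.** *Suppose that $a$ and $bK^{1/3}$ are bounded away from zero. Uniformly over the current state of (15), the mean number of further steps until a run of $K$ tickets of one type is completed is at most $\exp(o(b^2K))$.*

**Proof of Theorem 3.3(c).** If $\gamma=0$, then (13) follows from (14), Proposition 5.5 and Fatou's lemma. If $\gamma>0$, it remains to prove that $B^*/K$ is uniformly integrable.

Let $\nu$ be the first $i\ge K$ such that tickets $i-K+1,\dots,i$ have the same type. Then $B^*$ is at most $\nu$ plus the number of arrivals during $K$ further rings of the clock. The latter number has second moment $O(K^2)$, so we need only consider $\nu$.

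By the exponential maximal inequality, the event
$$\mathcal E=\{|x_i-bi|\le bK/20\text{ for all }i\le3K\}$$
has probability at least $1-2e^{-b^2K/C}$. On $\mathcal E$, all tickets in $(K/20,K]$ are dead. For large $K$ there are two cases.

- If $b\ge1/10$, then $x_{K+j}\ge0.095K>n_j$ for $0\le j\le K/20+1$. The dead run therefore reaches length $K$.
- If $b<1/10$, then $x_i\le0.31K<n_K\le n_{i-K}$ for $2K\le i\le3K$. All these tickets are live.

Thus $\nu\le3K$ on $\mathcal E$. The Markov property at step $3K$ and Proposition 5.6 give
$$\mathbb E[\nu;\mathcal E^c]\le2e^{-b^2K/C}\left(3K+e^{o(b^2K)}\right)\to0 .$$
Hence $\mathbb EB^*\sim\rho K$, and (13) follows. ∎

## 6 Conclusions and extensions

Heavy traffic and patient customers do not by themselves make a ticket queue behave like a physical line. When all balking customers draw tickets and their thresholds are close together, dead tickets distort the perceived queue at leading order. The appropriate approximation is then a diffusion with jumps, and its additional losses are explicit. Theorem 3.1(b) identifies a remedy: let customers see their position before drawing a number. Any fixed positive fraction of declined tickets removes the effect in the limit.

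Our results concern a single server and thresholds that are given in advance. The analysis away from critical load also uses Markovian primitives. Many-server systems, and customers who adjust their thresholds to account for dead tickets, remain open.

## Appendix

### A.1 Proof of Lemma 5.4

Before $\tau$ the system is an ordinary $GI/GI/1$ queue. Consider an arrival epoch. If the next $K^2+K+1$ interarrival times have a smaller sum than the next $K^2$ unused service times, then $Q$ reaches $K$ within those arrivals. By the central limit theorem, this event has probability bounded below. So if $k_1$ is the number of arrivals up to $\tau$, then $k_1/K^2$ has a uniform exponential tail.

The idle time $I(\tau)$ is the maximum, up to the stopping time $k_1-1$, of the random walk with steps $u_i/\rho-v_i$. These steps have mean $O(1/K)$. Doob's inequality and Wald's identities give $\mathbb EI(\tau)^2\le CK^2$.

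Let $k_0=\lceil K+w+1\rceil$, which bounds $L$, and consider the start of a service. Suppose that the next $K^2+k_0+2$ service times have a smaller sum than the $K^2$ interarrival times that follow the next arrival. Then the server runs out of customers before completing those services. This event also has probability bounded below.

Hence, if $k_2$ is the number of services in the cycle, then $k_2/K^2$ has a uniform exponential tail. Given the other primitives, $k_2$ is a stopping time for the $v_j$. By Wald's identities, the busy time $\sum_{j\le k_2}v_j$ has second moment at most $CK^4$.

The only remaining part of the cycle is its final idle period. Let $\zeta'$ be the time at which this period begins, and let $k_3$ be the number of interarrival times in the cycle. Then
$$\sum_{i\le k_3}(u_i\wedge1)\le\rho\zeta'+1,$$
so Wald's identity gives $\mathbb Ek_3\le CK^2$. The second moment of the final idle period is at most $\mathbb E\sum_{i\le k_3}(u_i/\rho)^2\le CK^2$. ∎

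### A.2 Proof of Proposition 5.6

We show that a slight bias in the $g_i$, of the appropriate sign, makes the runs grow. Let $a\ge a_0>0$, fix $0<\delta\le a_0/4$, and put $M=(\log K)^2$. Constants $C$ do not depend on $\delta$, and $K$ is large depending on $\delta$.

**The cost of a bias.** For a stopping index $e$, let $E_\pm$ be the event that
$$\pm\sum_{i=1}^j(a-g_{e+i})\ge\delta bj\quad\text{and}\quad g_{e+j}\le M\qquad\text{for all }1\le j\le3K .$$
We claim that, conditionally on the past,
$$\mathbb P(E_\pm)\ge\exp(-C\delta^2b^2K).\tag{17}$$

Change the geometric mean from $a$ to $a\mp2\delta b$. Under the new law, w.h.p. all $3K$ variables are at most $M$ and their signed total $\pm\sum(a-g_{e+i})$ lies in $[3\delta bK,9\delta bK]$. The relative entropy per variable is $O(\delta^2b^2)$ and the tilting parameter is $O(\delta b)$. On this event the likelihood ratio of the old law to the new one is therefore at least $\exp(-C\delta^2b^2K)$.

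A finite sequence with nonnegative sum has a cyclic shift whose partial sums are all nonnegative. Apply this to the terms $\pm(a-g_{e+i})-\delta b$. By exchangeability, we lose at most a factor $3K$ in probability. This proves (17), because $\log K=o(b^2K)$.

**Turns.** Call $e$ a *turn of length* $k$, where $0\le k<K$, if $\chi_e\ne\chi_{e-1}$, the $k$ tickets preceding $e$ have the same type, and $-M\le y_e\le1$. Its *amplitude* is $r=ak$ if those tickets are dead, and $r=bk$ if they are live.

We claim that, at any turn, one of $E_+$ and $E_-$ can be chosen from the past so that on the chosen event one of the following occurs within $3K$ steps:

- a run of $K$ tickets of one type is completed; or
- $r<2abK$, and there is a new turn of amplitude at least $r+a\delta bK/4$.

To prove this, define
$$\hat y_j=y_e+\sum_{i=1}^j(\chi_{e+i-K}-a).$$
Its increments are $b$ or $-a$, and its values for $j\le K$ are known at index $e$. By (15),
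$$y_{e+j}\ge\hat y_j+\delta bj\ \text{ on }E_+,\qquad y_{e+j}\le\hat y_j-\delta bj\ \text{ on }E_- .\tag{18}$$

Between the indices $K-1-k$ and $K-1$, the sequence $\hat y$ falls by $r$ if the preceding run was dead, and rises by $r$ if it was live. Label these two indices $i^+$ and $i^-$ so that $\hat y_{i^+}-\hat y_{i^-}=r$.

Choose a sign and a height $h$ with $\pm\hat y_{i^\pm}\ge h$, as follows. If $h=abK$ is possible for either sign, take it. Otherwise $r<2abK\le K/2$. Since $a+b=1$, we can then take either the plus sign with $h=br$, or the minus sign with $h=ar$. In all cases $0\le h\le abK$.

Put $j^+=i^++h/a$ or $j^-=i^-+h/b$, according to the sign. Since $-M\le y_e\le1$, we have, respectively,
$$i^+-h/b\ge-1/b\qquad\text{or}\qquad i^--h/a\ge-M/a.\tag{19}$$

We check that $K/3\le j^\pm\le2K$. The upper bound is immediate. If $h=abK$, the lower bound follows from (19). If $i^\pm=K-1$, it is again immediate. In the remaining case $i^\pm=K-1-k$. The plus sign then means that $r=ak$, and the minus sign means that $r=bk$. Either way, $j^\pm=K-1-r\ge K/2-1$.

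**The plus sign.** Work on $E_+$. For $\max(i^+-h/b,0)<j\le i^+$, inequality (18) gives
$$y_{e+j}\ge h-b(i^+-j)>0.$$
For $i^+<j\le(1+\delta b)j^+$, it gives
$$y_{e+j}\ge h-a(j-i^+)+\delta bj=aj^+-(a-\delta b)j>0 .$$
By (19), this is a run of dead tickets of length at least
$$\frac h{ab}+\delta bj^+-\frac1b-1\ \ge\ \frac h{ab}+\frac{\delta bK}4 .$$

**The minus sign.** Work on $E_-$. For $\max(i^--h/a,0)<j\le i^-$, we have
$$y_{e+j}\le-h+a(i^--j)\le0.$$
For $i^-<j\le(1+\delta)j^-$, we have
$$y_{e+j}\le-h+b(j-i^-)-\delta bj=b\big((1-\delta)j-j^-\big)\le0 .$$
By (19), this is a run of live tickets of length at least
$$\frac h{ab}+\delta j^--\frac Ma-1\ \ge\ \frac h{ab}+\frac{\delta K}4 .$$

If $h=abK$, the new run has length at least $K$. Otherwise, follow it until it reaches length $K$ or ends. It starts by index $e+K$, so this happens by index $e+2K$. If it ends, the next index is a turn, because upward steps of $y$ are at most $1$ and downward steps are at most $M$. The two length bounds show that its amplitude is at least $r+a\delta bK/4$. This proves the claim.

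**Iteration.** The first index of the guaranteed run is known at $e$. Hence the index at which that run ends or reaches length $K$ is a stopping index, and the success of the stage is determined by then. By (17), each stage succeeds with conditional probability at least $\exp(-C\delta^2b^2K)$.

From an arbitrary state, the next $K$ variables $g_i$ are all at most $M$ with probability at least $1/2$. In that case there is either a run of length $K$ or a turn, which we may regard as having length and amplitude zero. At most $8/\delta+2$ consecutive successful stages then produce a run of length $K$.

Thus, from any state, such a run is completed within $CK/\delta$ steps with probability at least $\exp(-C\delta b^2K)$. The mean number of steps needed is at most
$$(CK/\delta)\exp(C\delta b^2K).$$
Since $\delta$ is arbitrarily small and $\log K=o(b^2K)$, the proposition follows. ∎
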